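\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\s}{\mathbf{s}}
\renewcommand{\t}{\mathbf{t}}
\newcommand{\m}{\mathbf{m}}
\renewcommand{\u}{\mathbf{u}}
\newcommand{\pr}{\mathtt{pr}}
\newcommand{\Id}{\mathtt{Id}}
\newcommand{\DMan}{\mathtt{DMan}}
\newcommand{\grpd}{\rightrightarrows}
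\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}

\title{A Short Proof of the Fundamental Theorem of Geometric Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the fundamental theorem in Villatoro's thesis: over a good site, internal groupoids with principal bibundles and geometric stacks form equivalent bicategories. The main step is to apply a morphism of classifying stacks to the action map of a principal bundle. One formula then gives both the bibundle and the comparison isomorphism. The proof needs fewer hypotheses than the original. We go on to deduce Villatoro's theorem that symplectic Morita equivalence is equivalence of stacks over the site of Dirac manifolds.
\end{abstract}

\section*{Introduction}
\subsection*{Background}

A groupoid $\G$ in a site has a stack $\B\G$ of principal bundles, and a left principal $(\G,\H)$-bibundle $P$ gives a morphism $\B P=P\otimes_\H-\colon\B\H\to\B\G$. For Lie groupoids it has long been understood that this accounts for all differentiable stacks and all morphisms between them. Accounts are given by Behrend and Xu~\cite{BX}, Blohmann~\cite{Bl}, Lerman~\cite{Le} and Carchedi~\cite{Ca}. Villatoro~\cite{V} proved the statement for a class of sites that he called good, in order to attach stacks to symplectic groupoids.

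The hardest step is to show that every morphism $F\colon\B\H\to\B\G$ comes from a bibundle. In~\cite{V} the isomorphism $\B P\cong F$ is built on trivial bundles, and is then extended by choosing a local trivialization of every bundle and gluing. A separate argument treats 2-morphisms. Another standard route regards $\B\H$ as the stackification of the prestack of trivial bundles, which moves the same gluing into the universal property of stackification.

We remove this extension step. The action $\H\times_N Q\to Q$ of any principal bundle is itself an arrow of $\B\H$, so $F$ can be applied to it. The result is a global map
\[
F(\H)\times_N Q\longrightarrow F(Q).
\]
For $Q=\H$ it makes $F(\H)$ a bibundle. For general $Q$ it is the comparison isomorphism, and its naturality disposes of the 2-morphisms. No trivialization is chosen and no cocycle appears.

This is a transposition of the theorem of Eilenberg~\cite{Ei} and Watts~\cite{Wa}, which recovers a colimit preserving functor on modules from its value on the ring. The closest earlier work on stacks is that of Lerman~\cite{Le}, who takes $F(\H)$ as the bibundle, and of Bursztyn, Noseda and Zhu~\cite{BNZ}, who record that its second action is $F$ applied to the multiplication. What we add is the use of that formula for every $Q$. Townsend~\cite{To} has a related description of bibundles as adjunctions between categories of actions.

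\subsection*{Contents}

Section~\ref{sec:sites} states our hypotheses (A1)--(A3) and constructs $\B$. Section~\ref{sec:main} proves the main theorem.

\begin{thmA}[Fundamental theorem of geometric stacks]
Let $\C$ be a good site, or more generally a site satisfying \textup{(A1)--(A3)}. Then $\B$ is an equivalence from the bicategory of $\C$-groupoids, left principal bibundles and bibundle morphisms to the bicategory of geometric stacks on $\C$.
\end{thmA}

Section~\ref{sec:morita} characterizes Morita equivalence, and Section~\ref{sec:dirac} gives the application to Poisson geometry.

\begin{thmB}
For symplectic groupoids $\G$ and $\H$, regarded as groupoids in the site $\DMan$ of Dirac manifolds, the following are equivalent:
\begin{enumerate}[(1)]
\item $\G$ and $\H$ are symplectically Morita equivalent;
\item the stacks $\B\G$ and $\B\H$ are equivalent;
\item there is a biprincipal $(\G,\H)$-bibundle in $\DMan$;
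\item there are weak equivalences $\G\leftarrow\K\to\H$ in $\DMan$ with $\K$ pre-symplectic.
\end{enumerate}
\end{thmB}

Together these sections recover the main theorems of Chapters 1--3 of~\cite{V}, and they use no result from it. We do not treat the classification of b-symplectic manifolds in its Chapter~4.

\section{Sites and stacks}\label{sec:sites}

The material in this section is standard. We include proofs because even the definition of $\B$ depends on it.

\subsection{Hypotheses}

Let $\C$ be a site, taken small relative to some universe, with a class of morphisms called \emph{submersions}. Sheaves and stacks are defined by descent along covering sieves. We assume the following.
\begin{enumerate}[({A}1)]
\item Representable presheaves are sheaves.
\item Isomorphisms are submersions. Every submersion has local sections, and its base change along any morphism exists and is a submersion.
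\item Submersions and pullback squares form a stack over $\C$.
\end{enumerate}
In~\cite{V}, a submersion is any morphism that has local sections and admits all base changes. Then (A2) is automatic, while (A1) and (A3) are axioms (GS3) and (GS4) of a good site. Axiom (GS2) serves there to express descent in terms of overlaps. We need neither it nor the initial object of (GS1).

\begin{remark}
We also avoid (GS5), which asks that $f$ be a submersion whenever $f\circ g$ is. This matters, because surjective submersions of manifolds do not have that property. The map $\mathbb R\sqcup\mathbb R\to\mathbb R$ that is the identity on one component and constant on the other has a global section.
\end{remark}

We identify objects of $\C$ with the sheaves they represent. A \emph{$V$-point} of a presheaf $T$ is an element $q\in T(V)$, and $q(v)$ is its restriction along $v\colon W\to V$. Formulas are meant for $V$-points, for all $V$. From sheaf theory we use two facts~\cite{Gi}: sheaves and their morphisms glue along covering sieves, and sheafification preserves fiber products.

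Let $\pi\colon\X\to\C$ be a stack, and let $x\colon\C/M\to\X$ be a morphism. For an object $\xi$ over $U$, the fiber product of $x$ and $\xi$ is the presheaf
\begin{equation}\label{eq:E}
E(\xi)(V)=\{(a,\varphi): a\in M(V),\ \varphi\colon x(a)\to\xi \text{ an arrow of }\X\},
\end{equation}
with projections $\t(a,\varphi)=a$ to $M$ and $\s(a,\varphi)=\pi(\varphi)$ to $U$.

\begin{definition}
The morphism $x$ is a \emph{presentation} if $\s\colon E(\xi)\to U$ is a submersion in $\C$ for every $\xi$. A stack with a presentation is \emph{geometric}.
\end{definition}

Since $E(u^*\xi)=u^*E(\xi)$, for the submersions of~\cite{V} this says exactly that $x$ is a representable epimorphism.

\subsection{Principal bundles}

A \emph{$\C$-groupoid} $\G\grpd M$ is a groupoid in $\C$ whose source $\s$ and target $\t$ are submersions. The product $gg'$ is defined when $\s g=\t g'$. Throughout, $\H\grpd N$ is a second $\C$-groupoid.

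\begin{definition}
A \emph{principal $\G$-bundle} over $U\in\C$ is a sheaf $Q$ with a left $\G$-action along a map $\t\colon Q\to M$, and an invariant, locally surjective map $\s\colon Q\to U$. We require that whenever $\s q=\s q'$, there is a unique $g=\delta(q,q')$ with $q=gq'$. A \emph{morphism} is an equivariant map covering a map of the bases.
\end{definition}

For example, $\s\colon\G\to M$ is the \emph{unit bundle}. Its pullback along $a\colon V\to M$ is $a^*\G=\G\times_M V$. Part (b) below shows that our bundles are the usual ones internal to $\C$.

\begin{lemma}\label{lem:bundles}
Let $Q$ be a principal $\G$-bundle over $U$.
\begin{enumerate}[(a)]
\item The morphisms $a^*\G\to Q$ are in bijection with the $V$-points $q$ of $Q$ such that $\t q=a$, by $\hat q(g,v)=g\,q(v)$. Each $\hat q$ identifies $a^*\G$ with $(\s q)^*Q$.
\item $Q$ is representable and $\s\colon Q\to U$ is a submersion.
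\item Every morphism of principal bundles is a pullback square. In particular, one that covers an identity is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A morphism is determined by the image $q$ of the section $(1_a,\Id_V)$. The inverse of $a^*\G\to(\s q)^*Q$ is $(q',v)\mapsto(\delta(q',q(v)),v)$.

(b) By (a) and (A2), $u^*Q\to V$ is a submersion for all $u\colon V\to U$ in a covering sieve. By (A3) these glue to a submersion $Q'\to U$. The local isomorphisms between the sheaves $Q'$ and $Q$ are compatible, so they glue.

(c) For $\varphi\colon Q\to Q'$ the claim is local on $U$, so we may assume that $Q$ has a section $q$. Then $\hat q$ is invertible, and $\varphi\hat q=\widehat{\varphi(q)}$ is a pullback square by (a).
\end{proof}

By (c), principal $\G$-bundles form a category fibered in groupoids $\B\G$. It is a stack, since sheaves and maps of sheaves glue and being principal is a local condition. For the morphism $x(a)=a^*\G$, part (a) says that $E(Q)=Q$. So $x$ is a presentation by (b), and $\B\G$ is geometric.

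\subsection{Generalized morphisms}

A \emph{left principal $(\G,\H)$-bibundle} is a principal $\G$-bundle $P$ over $N$ with a right $\H$-action along $\s\colon P\to N$ that preserves $\t$ and commutes with $\G$. Bibundle morphisms are equivariant for both actions. For a principal $\H$-bundle $Q$ over $U$, let $P\otimes Q$ be the quotient sheaf of $P\times_N Q$ by the relation $(ph,q)\sim(p,hq)$. Put
\[
\t(p\otimes q)=\t p,\qquad \s(p\otimes q)=\s q,\qquad g(p\otimes q)=gp\otimes q .
\]

\begin{lemma}\label{lem:tensor}
$P\otimes Q$ is a principal $\G$-bundle over $U$. For each $V$-point $q$ of $Q$, the map $p\mapsto p\otimes q$ is an isomorphism $(\t q)^*P\to(\s q)^*(P\otimes Q)$.
\end{lemma}

\begin{proof}
Since $Q$ is principal, each class in the quotient presheaf that lies over $\s q(v)$ has a unique representative of the form $(p,q(v))$. This proves the second claim for the quotient presheaf. Sheafification preserves fiber products, so the claim holds for $P\otimes Q$. Thus $P\otimes Q$ is locally on $U$ a pullback of $P$, and hence is principal.
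\end{proof}

If $Q$ is itself a left principal $(\H,\K)$-bibundle, then $P\otimes Q$ is a left principal $(\G,\K)$-bibundle. The maps
\[
(p\otimes q)\otimes r\mapsto p\otimes(q\otimes r),\qquad g\otimes p\mapsto gp,\qquad p\otimes h\mapsto ph
\]
are invertible by Lemma~\ref{lem:bundles}(c). They are the associator and unitors of the bicategory of $\C$-groupoids, in which $P$ is a 1-morphism from $\H$ to $\G$. Set $\B P=P\otimes-$, and $\B\varphi=\varphi\otimes\Id$ for a bibundle morphism $\varphi$. The first two maps above give $\B(P\otimes Q)\cong\B P\circ\B Q$ and $\G\otimes-\cong\Id$. All the coherence diagrams commute on pure tensors, and every point is locally a pure tensor. Hence $\B$ is a pseudofunctor.

\section{The fundamental theorem}\label{sec:main}

A pseudofunctor is an equivalence when it is an equivalence on Hom-categories and reaches every object up to equivalence. Theorem~A therefore consists of the next two propositions.

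\begin{proposition}\label{prop:hom}
The functor $P\mapsto\B P$ from left principal $(\G,\H)$-bibundles to $\Hom(\B\H,\B\G)$ is an equivalence. A quasi-inverse is evaluation on the unit bundle.
\end{proposition}

\begin{proof}
Given $F\colon\B\H\to\B\G$, let $P=F(\H)$, a principal $\G$-bundle over $N$. For any $V\to N$, apply $F$ to the bundle morphism $\pr_1\colon\H\times_N V\to\H$. By Lemma~\ref{lem:bundles}(c), the pair $(F(\pr_1),\s)$ identifies
\[
F(\H\times_N V)=P\times_N V .
\]
Comparing components shows that $F(\Id\times f)=\Id\times f$ for any map $f\colon V'\to V$ over $N$.

Now let $Q$ be a principal $\H$-bundle over $U$, and take $V\to N$ to be $\t\colon Q\to N$. The action $\m_Q\colon\H\times_N Q\to Q$ is an arrow of $\B\H$ covering $\s\colon Q\to U$. Define
\[
\mu_Q:=F(\m_Q)\colon P\times_N Q\to F(Q),\qquad ph:=\mu_\H(p,h).
\]
Let $\u\colon N\to\H$ be the unit map and $\varphi\colon Q\to Q'$ an arrow of $\B\H$. Each identity on the left below holds in $\B\H$, and applying $F$ gives the identity on the right:
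\begin{align}
\m_\H\circ(\Id\times\u)&=\Id, & p1&=p,\label{eq:unit}\\
\m_Q\circ(\m_\H\times\Id)&=\m_Q\circ(\Id\times\m_Q), & \mu_Q(ph,q)&=\mu_Q(p,hq),\label{eq:assoc}\\
\varphi\circ\m_Q&=\m_{Q'}\circ(\Id\times\varphi), & F(\varphi)\mu_Q(p,q)&=\mu_{Q'}(p,\varphi q).\label{eq:nat}
\end{align}
In \eqref{eq:assoc} we used that $F(\m_\H\times\Id)$ sends $(p,h,q)$ to $(ph,q)$. This holds because $\m_\H\times\Id$ covers $(h,q)\mapsto q$ and satisfies $\pr_1\circ(\m_\H\times\Id)=\m_\H\circ(\Id\times\pr_1)$.

By \eqref{eq:unit} and the case $Q=\H$ of \eqref{eq:assoc}, $ph$ is a right action. It preserves $\t$ and commutes with $\G$, because $\mu_\H$ is a morphism of $\G$-bundles. So $P$ is a left principal bibundle. By \eqref{eq:assoc}, $\mu_Q$ descends to a bundle morphism $P\otimes Q\to F(Q)$ over $\Id_U$. This is invertible by Lemma~\ref{lem:bundles}(c) and natural in $Q$ by \eqref{eq:nat}. Hence $\B(F(\H))\cong F$.

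Let $\eta\colon F\Rightarrow F'$ be a 2-morphism. Naturality with respect to $\pr_1$ gives $\eta_{\H\times_N Q}=\eta_\H\times\Id$. Naturality with respect to $\m_Q$ then reads
\[
\eta_Q\,\mu_Q(p,q)=\mu'_Q(\eta_\H p,q).
\]
For $Q=\H$ this says that $\eta_\H$ is a bibundle morphism, so $F\mapsto F(\H)$ is a functor. For general $Q$ it says that $\B(F(\H))\cong F$ is natural in $F$.

Finally, if $F=\B P$, the action just constructed on $F(\H)=P\otimes\H$ is $(p\otimes h)h'=p\otimes hh'$. So $p\otimes h\mapsto ph$ is a bibundle isomorphism $(\B P)(\H)\cong P$, natural in $P$.
\end{proof}

The second proposition is proved in the classical way; compare~\cite[Section~2]{BX}.

\begin{proposition}\label{prop:obj}
Every geometric stack $\X$ is equivalent to $\B\G$ for some $\C$-groupoid $\G$.
\end{proposition}

\begin{proof}
Let $x\colon\C/M\to\X$ be a presentation. Let $\G(V)$ be the groupoid with objects $M(V)$ and arrows $(a,\gamma,b)$, where $\gamma\colon x(a)\to x(b)$ lies over $\Id_V$. The target is $a$, the source is $b$, and $(a,\gamma,b)(b,\gamma',c)=(a,\gamma'\gamma,c)$. Composing $\gamma$ with the arrow $x(b)\to x(\Id_M)$ identifies $\G$ with the sheaf $E(x(\Id_M))$ of \eqref{eq:E}. So $\s$ is a submersion, and by inversion so is $\t$.

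Let $\G$ act on $E(\xi)$ by $(a,\gamma,b)(b,\varphi)=(a,\varphi\gamma)$. Two arrows into $\xi$ with the same projection to $\C$ differ by a unique $\gamma$, so $E(\xi)$ is principal. Postcomposition makes $E$ a morphism $\X\to\B\G$.

The bundle $E(x(a))$ has the section $e=(a,\Id)$, so it is isomorphic to $a^*\G$. By Lemma~\ref{lem:bundles}(a), evaluation on $e$ is a bijection from morphisms $E(x(a))\to E(\xi)$ to points $(a,\varphi)$ of $E(\xi)$. As $E(\varphi)(e)=(a,\varphi)$, the functor $E$ is bijective on $\Hom(x(a),\xi)$. Every object $\xi'$ is locally isomorphic to some $x(a)$. Hence, for $\xi'$ and $\xi$ over $U$, the map of sheaves $\Isom(\xi',\xi)\to\Isom(E\xi',E\xi)$ is locally bijective, and therefore bijective. So $E$ is fully faithful.

A principal bundle $Q$ is locally of the form $a^*\G\cong E(x(a))$. By full faithfulness, its descent datum on this covering sieve comes from a descent datum in $\X$. That datum glues to an object $\xi$, and the local isomorphisms $E(\xi)\cong Q$ glue as well.
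\end{proof}

This completes the proof of Theorem~A.

\section{Morita equivalence}\label{sec:morita}

Let $P^{op}$ denote $P$ with $\s$ and $\t$ exchanged and with the actions $h\cdot p=ph^{-1}$ and $p\cdot g=g^{-1}p$. A left principal bibundle $P$ is \emph{biprincipal} if $P^{op}$ is also left principal.

\begin{lemma}\label{lem:invertible}
$\B P$ is an equivalence if and only if $P$ is biprincipal.
\end{lemma}

\begin{proof}
If $P$ is biprincipal, then $\delta$ descends to a bibundle morphism $P\otimes P^{op}\to\G$, which is invertible by Lemma~\ref{lem:bundles}(c). Likewise $P^{op}\otimes P\cong\H$. So $\B P^{op}$ is inverse to $\B P$.

Conversely, suppose $\B P$ is an equivalence. Then $\G\cong P\otimes Q$ for some $Q$. Every unit of $\G$ is thus locally a pure tensor, so $\t\colon P\to M$ is locally surjective.

Take $V$-points $p,p'$ with $\t p=\t p'$, and put $b=\s p$, $b'=\s p'$. By Lemma~\ref{lem:bundles}(a), exactly one isomorphism $b^*P\to b'^*P$ over $V$ takes $p$ to $p'$. By the same lemma, the isomorphisms $b^*\H\to b'^*\H$ over $V$ are the right multiplications by points $h$ with $\t h=b$ and $\s h=b'$. Under Lemma~\ref{lem:tensor}, $\B P$ takes these to the right multiplications $b^*P\to b'^*P$. Since $\B P$ is fully faithful, exactly one $h$ satisfies $ph=p'$.
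\end{proof}

A homomorphism $f\colon\K\to\H$ from $\K\grpd O$ is a \emph{weak equivalence} if $\t\circ\pr_1\colon\H\times_N O\to N$ is a submersion and $(\t,f,\s)\colon\K\to O\times_N\H\times_N O$ is invertible. The next theorem assumes that composites of submersions are submersions, which is automatic for the submersions of~\cite{V}. The construction in its proof is the usual one; see~\cite{MZ}.

\begin{theorem}\label{thm:morita}
Suppose also that submersions are closed under composition. The following are equivalent:
\begin{enumerate}[(i)]
\item $\B\G$ and $\B\H$ are equivalent;
\item there is a biprincipal $(\G,\H)$-bibundle;
\item there are weak equivalences $\G\leftarrow\K\to\H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:hom} and Lemma~\ref{lem:invertible} give (i)$\Leftrightarrow$(ii).

For a homomorphism $f\colon\K\to\H$, let $\K$ act on the principal $\H$-bundle $\H\times_N O$ by $(h,\t k)k=(hf(k),\s k)$. The two conditions on a weak equivalence say precisely that this bibundle is biprincipal. So (iii) implies (i).

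Given a biprincipal $P$, let
\begin{equation}\label{eq:K}
\K=P\times_N\H\times_N P\grpd P,\qquad (p,h,p')(p',h',p'')=(p,hh',p'').
\end{equation}
Its source and target are composites of base changes of submersions, and so is $\H\times_N P\to N$. Thus the projection $\K\to\H$ is a weak equivalence. The relation $ph=gp'$ determines each of $g$ and $h$ from the other, so it gives a groupoid isomorphism $\K\cong P\times_M\G\times_M P$. By symmetry, the projection to $\G$ is a weak equivalence too.
\end{proof}

\section{The site of Dirac structures}\label{sec:dirac}

We first check that $\DMan$ satisfies our hypotheses. We then translate its bibundles into 2-forms and prove Theorem~B.

\subsection{DMan}

For a Lagrangian subbundle $L\subset TM\oplus T^*M$, a 2-form $\beta$ on $M$ and a smooth map $f$ into $M$, define pointwise
\[
L+\beta=\{v\oplus(\eta+\beta^\flat v):v\oplus\eta\in L\},\qquad
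f^*L=\{v\oplus f^*\eta: df(v)\oplus\eta\in L\}.
\]
Pullback is functorial, $f^*(L+\beta)=f^*L+f^*\beta$, and a Dirac structure pulls back along a submersion to a Dirac structure. We fix signs so that $L+\beta$ is $(\phi+d\beta)$-twisted when $L$ is $\phi$-twisted.

An object of Villatoro's category $\DMan$ is a manifold $M$ with a $\phi_M$-twisted Dirac structure $L_M$. A morphism $(f,\beta)\colon M\to N$ is a smooth map and a 2-form on $M$, its \emph{gauge part}, with
\[
f^*L_N=L_M+\beta,\qquad f^*\phi_N=\phi_M+d\beta .
\]
Composition is $(f,\beta)(g,\alpha)=(fg,g^*\beta+\alpha)$. Open covers generate the topology. A submersion is a morphism whose underlying map is a surjective submersion. A morphism is invertible exactly when its underlying map is.

\begin{lemma}
$\DMan$ satisfies \textup{(A1)--(A3)}, and its submersions are closed under composition.
\end{lemma}

\begin{proof}
The last claim is clear, and (A1) holds because maps and forms glue. Composing with an isomorphism $(\Id,\beta)$ puts any submersion $X\to N$ in the \emph{normalized} form $(f,0)$, where $X$ carries the pullback structure. Then
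\begin{equation}\label{eq:points}
X(V)=\{(k,\kappa): k\colon V\to X\text{ smooth},\ (fk,\kappa)\in N(V)\}.
\end{equation}
So smooth local sections of $f$ are local sections in $\DMan$. Moreover, the base change along $(g,\alpha)\colon Y\to N$ is the normalized submersion $Y\times_N X\to Y$, with projection $(\pr_2,\pr_1^*\alpha)$ to $X$. This proves (A2).

By \eqref{eq:points}, the morphisms over $N$ between normalized submersions are the smooth maps over $N$, with zero gauge part. So (A3) reduces to gluing surjective submersions of manifolds over an open cover.
\end{proof}

\subsection{Symplectic groupoids}

Let $\G\grpd M$ be a Lie groupoid with a multiplicative symplectic form $\Omega_\G$. We use the basic facts~\cite{CDW,BCWZ} that $\dim\G=2\dim M$, and that $M$ has a Poisson structure whose graph $L_M$ satisfies
\begin{equation}\label{eq:sg}
\t^*L_M=\s^*L_M+\Omega_\G .
\end{equation}
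Give $\G$ the Dirac structure $\s^*L_M$. By \eqref{eq:points} its points are pairs $(g,\kappa)$. Declare the source to be $(\s g,\kappa)$, the target to be $(\t g,\kappa+g^*\Omega_\G)$, and the product to be
\[
(g,\kappa+g'^*\Omega_\G)(g',\kappa)=(gg',\kappa).
\]
Since $\Omega_\G$ is closed and multiplicative and satisfies \eqref{eq:sg}, this is a groupoid in $\DMan$.

Let $\G$ and $\H$ be symplectic groupoids and $P$ a biprincipal bibundle of the underlying Lie groupoids. A 2-form $\omega$ on $P$ is \emph{multiplicative} if
\begin{equation}\label{eq:mult}
(gp)^*\omega=g^*\Omega_\G+p^*\omega,\qquad (ph)^*\omega=p^*\omega+h^*\Omega_\H
\end{equation}
for all composable smooth maps $g,p,h$. A \emph{symplectic Morita equivalence}~\cite{Xu} is such a pair $(P,\omega)$ with $\omega$ symplectic.

\begin{lemma}\label{lem:forms}
Up to isomorphism, biprincipal $(\G,\H)$-bibundles in $\DMan$ are the pairs $(P,\omega)$ with $\omega$ closed and multiplicative, and
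\begin{equation}\label{eq:dirac}
\t^*L_M=\s^*L_N+\omega .
\end{equation}
\end{lemma}

\begin{proof}
The forgetful functor to manifolds preserves base changes of submersions and detects isomorphisms. So a bibundle in $\DMan$ is biprincipal exactly when the underlying one is. Normalize $\s\colon P\to N$, and let $\omega$ be the gauge part of $\t$. Then $(\t,\omega)$ is a morphism exactly when $d\omega=0$ and \eqref{eq:dirac} holds.

A point $(p,\kappa)$ has source $(\s p,\kappa)$ and target $(\t p,\kappa+p^*\omega)$. Compatibility with sources forces the actions to be
\[
(g,\kappa+p^*\omega)(p,\kappa)=(gp,\kappa),\qquad (p,\kappa+h^*\Omega_\H)(h,\kappa)=(ph,\kappa).
\]
These are compatible with targets exactly when \eqref{eq:mult} holds. In that case they are commuting actions, since the underlying ones are.
\end{proof}

The nondegeneracy statement below is due to Villatoro, who proved it using a local trivialization and the symplectic leaves. We need only the division map.

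\begin{proposition}\label{prop:nondeg}
Every multiplicative 2-form $\omega$ on $P$ is nondegenerate and satisfies \eqref{eq:dirac}.
\end{proposition}

\begin{proof}
The map $(\delta,\pr_2)\colon P\times_N P\to\G\times_M P$ is a diffeomorphism. Since $\t\colon P\to M$ is a submersion, so is $\delta$. From $\pr_1=\delta\cdot\pr_2$ we get
\begin{equation}\label{eq:delta}
\delta^*\Omega_\G=\pr_1^*\omega-\pr_2^*\omega,\qquad \t\delta=\t\,\pr_1,\qquad \s\delta=\t\,\pr_2 .
\end{equation}
The pair $(P^{op},-\omega)$ satisfies the same hypotheses with $\G$ and $\H$ exchanged, so we may argue by symmetry.

Suppose that $v,v'\in\ker\omega_p$ and $d\s(v)=d\s(v')$. Then $(v,v')$ lies in the kernel of $\delta^*\Omega_\G$. As $\delta$ is a submersion and $\Omega_\G$ is nondegenerate, $d\delta(v,v')=0$. Taking $v'=v$ gives $d\t(v)=0$, and by symmetry $d\s(v)=0$. We may therefore take $v'=0$. Both $d\delta$ and $d\pr_2$ kill $(v,0)$, so $v=0$. Thus $\omega$ is nondegenerate.

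Put $L=\t^*L_M-\omega$. Pulling \eqref{eq:sg} back along $\delta$ and using \eqref{eq:delta} gives $\pr_1^*L=\pr_2^*L$. For $v\in\ker d\s$, the right side contains $(v,0)\oplus0$. Since $\pr_1$ is a submersion, it follows that $v\oplus0\in L$, that is, $v\oplus\omega^\flat v\in\t^*L_M$. Also $w\oplus 0\in\t^*L_M$ for $w\in\ker d\t$. So $\t^*L_M$ contains
\[
D=\{(v+w)\oplus\omega^\flat v: v\in\ker d\s,\ w\in\ker d\t\}.
\]
By symmetry $\s^*L_N$ contains every $(v+w)\oplus(-\omega^\flat w)$, so $\s^*L_N+\omega$ contains $D$ too.

The fibers of $\s$ and $\t$ on $P$ are diffeomorphic to source fibers of $\G$ and $\H$, so their dimensions are $\dim M$ and $\dim N$. Since $\omega^\flat$ is injective, $D$ has rank $\dim M+\dim N=\dim P$. Both sides of \eqref{eq:dirac} have this rank, so both equal $D$.
\end{proof}

Following~\cite{BCWZ}, a groupoid $\K\grpd O$ with a closed multiplicative 2-form $\Omega$ is \emph{pre-symplectic} if $\dim\K=2\dim O$ and $\ker\Omega\cap\ker d\s\cap\ker d\t=0$. For a groupoid in $\DMan$, the form $\Omega$ is the gauge part of $\t$ minus that of $\s$.

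\begin{proof}[Proof of Theorem~B]
Lemma~\ref{lem:forms} and Proposition~\ref{prop:nondeg} give (1)$\Leftrightarrow$(3). Theorem~\ref{thm:morita} gives (2)$\Leftrightarrow$(3) and (4)$\Rightarrow$(2).

For (3)$\Rightarrow$(4), normalize $\s\colon P\to N$ and take the groupoid $\K$ of \eqref{eq:K}. Its points are the triples $\big((p,\kappa+h^*\Omega_\H),(h,\kappa),(p',\kappa)\big)$. So $\Omega$ is the pullback of $\Omega_\H$ along the submersion $\K\to\H$, and is closed and multiplicative. We have
\[
\dim\K=2(\dim P-\dim N)+\dim\H=2\dim P .
\]
A vector in $\ker\Omega$ has zero $\H$-component, and a vector in $\ker d\s\cap\ker d\t$ has zero $P$-components. Hence $\K$ is pre-symplectic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BX} K.~Behrend and P.~Xu, \emph{Differentiable stacks and gerbes}, J.~Symplectic Geom. \textbf{9} (2011); arXiv:math/0605694.

\bibitem{Bl} C.~Blohmann, \emph{Stacky Lie groups}, Int. Math. Res. Not. (2008); arXiv:math/0702399.

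\bibitem{BCWZ} H.~Bursztyn, M.~Crainic, A.~Weinstein and C.~Zhu, \emph{Integration of twisted Dirac brackets}, Duke Math.~J. \textbf{123} (2004), 549--607.

\bibitem{BNZ} H.~Bursztyn, F.~Noseda and C.~Zhu, \emph{Principal actions of stacky Lie groupoids}, arXiv:1510.09208.

\bibitem{Ca} D.~Carchedi, \emph{Categorical Properties of Topological and Differentiable Stacks}, Ph.D. thesis, Universiteit Utrecht, 2011.

\bibitem{CDW} A.~Coste, P.~Dazord and A.~Weinstein, \emph{Groupo\"ides symplectiques}, Publ. D\'ep. Math. Univ. Claude-Bernard, Lyon, 1987.

\bibitem{Ei} S.~Eilenberg, \emph{Abstract description of some basic functors}, J.~Indian Math. Soc. \textbf{24} (1960), 231--234.

\bibitem{Gi} J.~Giraud, \emph{Cohomologie non ab\'elienne}, Springer, 1971.

\bibitem{Le} E.~Lerman, \emph{Orbifolds as stacks?}, Enseign. Math. \textbf{56} (2010); arXiv:0806.4160.

\bibitem{MZ} R.~Meyer and C.~Zhu, \emph{Groupoids in categories with pretopology}, Theory Appl. Categ. \textbf{30} (2015), no.~55.

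\bibitem{To} C.~Townsend, \emph{Hilsum--Skandalis maps as Frobenius adjunctions with application to geometric morphisms}, arXiv:1703.10636.

\bibitem{V} J.~Villatoro, \emph{Stacks in Poisson Geometry}, Ph.D. thesis, University of Illinois, 2018; arXiv:1806.01939.

\bibitem{Wa} C.~E.~Watts, \emph{Intrinsic characterizations of some additive functors}, Proc. Amer. Math. Soc. \textbf{11} (1960), 5--8.

\bibitem{Xu} P.~Xu, \emph{Morita equivalent symplectic groupoids}, in Symplectic Geometry, Groupoids, and Integrable Systems (Berkeley, 1989), Springer, 1991.

\end{thebibliography}
\end{document}
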